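# A short proof of the Harman–Snowden theorem on oligomorphic tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harman and Snowden showed that a quasi-regular measure with property (P) on a pro-oligomorphic group yields a pre-Tannakian category of modules. This category is the abelian envelope of the category of permutation modules, and it is semisimple if the measure is regular. We give a short, self-contained proof of the full theorem, including the construction of the tensor product. It uses only Wedderburn theory and elementary homological algebra.

## 1. Introduction

To a pro-oligomorphic group $G$ with a measure $\mu$, Harman and Snowden [HS] attach two categories. The first, $\mathrm{Perm}$, has invariant matrices as morphisms. The second, $\mathrm{Rep}$, consists of the smooth modules over a completed group algebra. Its tensor product is defined by a universal property. The definitions are recalled in §2 and §5.

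**Theorem** ([HS, Theorems 13.2 and 13.13]). *Let $G$ be a pro-oligomorphic group, and let $\mu$ be a quasi-regular measure with values in a field $k$ that satisfies* (P). *Then tensor products exist in $\mathrm{Rep}$ and make it a tensor category with $\mathrm{Perm}$ as a full tensor subcategory. Moreover:*

*(a) Every smooth module is the sum of its finite length submodules, and the category $\mathrm{Rep}^f$ of finite length modules is pre-Tannakian.*

*(b) If $\mu$ is regular, then $\mathrm{Rep}$ is semisimple.*

*(c) $\mathrm{Rep}^f$ is the abelian envelope of $\mathrm{Perm}$. That is, for every pre-Tannakian category $\mathcal T$, restriction is an equivalence from exact tensor functors $\mathrm{Rep}^f\to\mathcal T$ to faithful tensor functors $\mathrm{Perm}\to\mathcal T$.*

**Previous work.** The only complete proof I know is the original one, which occupies §5, much of §7, and §§10–13 of [HS]. Later accounts, such as [HS2] and [ES], quote it.

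General existence criteria for abelian envelopes, in terms of splitting objects, are given in [BEO], [C] and [CEOP]. Flake, Laugwitz and Posur [FLP] simplify the construction of [BEO], and verify the exactness condition of [CEOP] for $\mathrm{Perm}$. These criteria need a splitting object as input. Here that object comes from the semisimplicity statement at the heart of the theorem. The criteria also do not identify the envelope with $\mathrm{Rep}^f$.

**What is new.** The contribution of this paper is the proof, which removes four parts of the original argument.

| Goal | Tools in [HS] | Tools here |
|---|---|---|
| Nilpotent matrices have trace zero | A $\lambda$-ring structure on the universal ring of measures, Elliott's theorem on binomial rings, $p$-adic lifts, higher traces | One cyclic rotation (Lemma 1) |
| Structure of smooth modules | Convolution identities, normal measures, surjectivity of inverse limits, descent sequences | Yoneda's lemma and orthogonal projections (§4) |
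| Exactness and rigidity | Restriction as a tensor functor, internal Hom, biduality | The matrix identity $aba=a$ (§6) |
| Universal property | The recognition theorem in [CEH] | A direct argument from the same identity (§6) |

No result of these papers is used below. We do not assume that $G$ is first-countable; the possibility of dropping this assumption is noted in [HS, Remark 11.5].

**Sources of ideas.** From [HS] we keep the reduction to characteristic $p$, the trace form, the use of presentations for tensor products, and the block diagonal splitting in §6. The use of a splitting object follows [BEO] and [C]. The rotation argument is classical for ordinary matrices (see [Gr, §6.2]). The projections $e_V$ imitate the idempotents in the Hecke algebra of a $p$-adic group [BZ], and are normalized forms of the averaging operators of [HS].

## 2. Definitions

A *tensor category* is an additive $k$-linear symmetric monoidal category with bilinear $\otimes$. A *tensor functor* is $k$-linear and symmetric monoidal. A tensor category is *pre-Tannakian* if it is abelian, its objects have finite length and have duals, its Hom spaces are finite dimensional, and $\mathbf 1$ is simple with $\mathrm{End}(\mathbf 1)=k$.

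**Groups.** A Hausdorff topological group $G$ is *pro-oligomorphic* if its open subgroups form a neighbourhood basis of $1$, and $V\backslash G/W$ is finite for all open subgroups $V,W$. From now on, all subgroups are open and all actions have open stabilizers.

A $V$-set is *finitary* if it has finitely many orbits. By finiteness of double cosets, this property is preserved by finite products and by restriction to subgroups.

**Measures.** A *measure* assigns a scalar $\mu(X)\in k$ to each finitary $V$-set $X$, for each subgroup $V$, subject to these rules:

- $\mu(X)$ is unchanged by isomorphism, by shrinking $V$, and by conjugation by $G$.
- $\mu$ is additive on disjoint unions, and a point has measure $1$.
- $\mu(X)=\mu(F)\mu(Y)$ if $X\to Y$ is a map of transitive $V$-sets with fibre $F$.

Call $V$ *regular* if every transitive $V$-set has nonzero measure. Subgroups of regular subgroups are regular, since $\mu(V/W')=\mu(V/W)\mu(W/W')$. The measure is *regular* if $G$ is regular, and *quasi-regular* if some subgroup is.

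The measure satisfies (P) if its values lie in a subring $R\subset k$ with the following property: each nonzero element of a finitely generated reduced $R$-algebra has nonzero image under some homomorphism to a field of positive characteristic.

**Integrals.** For finitary $X$, let $\mathcal C(X)$ be the space of functions $X\to k$ that are invariant under some subgroup. It contains the point masses $\delta_x$. For $V$-invariant $\varphi$, put
$$\int_X\varphi=\sum_{x\in V\backslash X}\mu(Vx)\,\varphi(x).$$
By additivity, this does not depend on $V$. For an equivariant map $f\colon X\to Y$, let $f_*$ be integration over the fibres. *Fubini's formula* $\int_Yf_*\varphi=\int_X\varphi$ holds. Indeed, if $\varphi=1_O$ for an orbit $O$, then $f_*\varphi=\mu(F)1_{f(O)}$, where $F$ is a fibre of $O\to f(O)$, and the formula is the third rule above.

**Matrices.** Let $X,Y$ be finitary $G$-sets. A *matrix* $a\in\mathcal C(Y\times X)$ defines an operator $\mathcal C(X)\to\mathcal C(Y)$ by
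$$(a\varphi)(y)=\int_Xa(y,x)\varphi(x)\,dx.$$
Since $a(y,x)=(a\delta_x)(y)$, we identify the matrix with the operator. By Fubini, composition is matrix multiplication, and the transpose $a^t$ is adjoint to $a$ for the form $\langle\varphi,\psi\rangle=\int\varphi\psi$. If $X=Y$, put $\operatorname{tr}a=\int_Xa(x,x)\,dx$.

The category $\mathrm{Perm}$ has these spaces $\mathcal C(X)$ as objects and the $G$-invariant matrices as morphisms. Its tensor product is $\mathcal C(X)\otimes\mathcal C(Y)=\mathcal C(X\times Y)$, with the Kronecker product on morphisms. Every object $Q$ is self-dual, with $\mathrm{ev}_Q$ and $\mathrm{cv}_Q$ both given by the indicator of the diagonal, and the dual of $a$ is $a^t$. As for ordinary matrices, this follows from $\int\delta_x\varphi=\varphi(x)$.

**Modules.** The *completed group algebra* is $A=\varprojlim_V\mathcal C(G/V)$, with push-forwards as transition maps. An element $\alpha=(\alpha_V)$ acts on a $V$-invariant $\varphi\in\mathcal C(X)$ by
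$$(\alpha\varphi)(x)=\int_{G/V}\alpha_V(g)\,\varphi(g^{-1}x)\,dg.\tag{1}$$
The product is convolution: $(\alpha\beta)_V=\alpha(\beta_V)$. Lemma 3 will show that these formulas define an algebra and modules over it.

An $A$-module is *smooth* if each of its elements is killed by $\{\alpha:\alpha_V=0\}$ for some $V$. Smooth modules are closed under submodules, quotients and direct sums. They form the abelian category $\mathrm{Rep}$. For an arbitrary $G$-set $X$, the *Schwartz space* $\mathcal C(X)$ is the direct sum of the smooth modules $\mathcal C(O)$ over the orbits $O$.

## 3. Generalized inverses

**Lemma 1.** *For any measure with values in a field of characteristic $p>0$, and any matrix $a\in\mathcal C(X\times X)$, we have $\operatorname{tr}(a^p)=(\operatorname{tr}a)^p$.*

*Proof.* By Fubini, $\operatorname{tr}(a^p)-(\operatorname{tr}a)^p$ is the integral over $X^p$ of
$$F(x_1,\dots,x_p)=a(x_1,x_2)a(x_2,x_3)\cdots a(x_p,x_1)-a(x_1,x_1)\cdots a(x_p,x_p).$$
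This function vanishes on constant tuples and is invariant under cyclic rotation. The rotation group $\mathbf Z/p$ acts freely on the set $Z$ of nonconstant tuples. So the map of finitary $G$-sets $Z\to Z/(\mathbf Z/p)$ has fibres of size $p$, on each of which $F$ is constant. Every fibre integral is zero, and hence $\int F=0$. ∎

From now on, assume the hypotheses of the theorem and fix a regular subgroup $U$.

**Proposition 2.** *For every $U$-invariant matrix $a\colon\mathcal C(X)\to\mathcal C(Y)$, there is a $U$-invariant matrix $b$ with $aba=a$.*

*Proof.* We first show that a nilpotent matrix $c$ has trace zero. Take $R$ as in (P), and let $R'\subset k$ be the $R$-algebra generated by the finitely many values of $c$. A homomorphism $\theta$ from $R'$ to a field of characteristic $p$ carries $\mu$ to a measure and $c$ to a nilpotent matrix. For large $n$, Lemma 1 gives
$$\theta(\operatorname{tr}c)^{p^n}=\operatorname{tr}\big(\theta(c)^{p^n}\big)=0.$$
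Thus $\operatorname{tr}c=0$ by (P).

Now let $E$ be the finite dimensional algebra of $U$-invariant matrices on $Z=X\sqcup Y$, and let $c$ lie in its radical. For each $U$-orbit $O\subset Z\times Z$, the matrix $c\,1_O^t$ is nilpotent, so
$$0=\operatorname{tr}(c\,1_O^t)=c(O)\,\mu(O).$$
As $\mu(O)\ne0$, we get $c=0$. Hence $E$ is semisimple.

Regard $a$ as an element of $E$. The right ideal $aE$ is generated by an idempotent $ab$, and then $aba=a$. Replace $b$ by its block $\mathcal C(Y)\to\mathcal C(X)$. ∎

## 4. Smooth modules

Write $\delta_V$ for the point mass at the identity coset of $G/V$. For a $V$-invariant $\varphi\in\mathcal C(X)$, there is a unique $G$-invariant matrix
$$\varphi^\sharp_V\colon\mathcal C(G/V)\to\mathcal C(X)\quad\text{with}\quad\delta_V\mapsto\varphi,$$
namely $(x,gV)\mapsto\varphi(g^{-1}x)$. Formula (1) says that $\alpha\varphi=\varphi_V^\sharp(\alpha_V)$.

**Lemma 3.** *$A$ is the endomorphism algebra of the forgetful functor from $\mathrm{Perm}$ to vector spaces. In other words, it is the algebra of families of linear operators on the spaces $\mathcal C(X)$ that commute with all $G$-invariant matrices. Under this identification, $\alpha_V=\alpha\delta_V$.*

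*Proof.* This is Yoneda's argument. If $W\subset V$ and $\pi\colon G/W\to G/V$ is the projection, uniqueness gives $\varphi_W^\sharp=\varphi_V^\sharp\pi_*$. It also gives $(c\varphi)_V^\sharp=c\,\varphi_V^\sharp$ for a $G$-invariant matrix $c$. So (1) is independent of $V$ and defines such a family, with $\alpha\delta_V=\alpha_V$.

Conversely, given such a family $\alpha$, the elements $\alpha\delta_V$ are compatible with push-forward, and $\alpha\varphi=\alpha\varphi_V^\sharp\delta_V=\varphi_V^\sharp(\alpha\delta_V)$. Finally, the composite of $\alpha$ and $\beta$ sends $\delta_V$ to $\alpha(\beta_V)$, so composition is convolution. ∎

In particular, $G$ maps to $A^\times$ through its usual action on functions, and $G$-invariant matrices are module maps.

For regular $V$, let $e_V$ be the operator that averages over $V$-orbits:
$$(e_V\varphi)(x)=\frac1{\mu(Vx)}\int_{Vx}\varphi.$$
It is the orthogonal projection onto the invariants: $e_V\varphi$ is the unique $V$-invariant function with $\langle e_V\varphi,\psi\rangle=\langle\varphi,\psi\rangle$ for all $V$-invariant $\psi$. If $c$ is a $V$-invariant matrix, then both $c$ and $c^t$ preserve $V$-invariant functions. Therefore
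$$e_Vc=c\,e_V\qquad\text{for every $V$-invariant matrix }c.\tag{2}$$
So $e_V$ is an idempotent of $A$. It satisfies $e_Ve_W=e_We_V=e_V$ for $W\subset V$, and $ge_V=e_V$ for $g\in V$.

Since $e_V\delta_x=1_{Vx}/\mu(Vx)$, every $V$-invariant $\varphi$ satisfies
$$\varphi=\sum_{x\in V\backslash X}\mu(Vx)\,\varphi(x)\,e_V\delta_x.\tag{3}$$
Thus point masses generate $\mathcal C(X)$ as a module.

**Lemma 4.** *Let $V$ be regular. Then $\alpha_V=0$ if and only if $\alpha e_V=0$, and $\alpha\mapsto\alpha\delta_V$ is an isomorphism $Ae_V\to\mathcal C(G/V)$.*

*Proof.* Both vanishing conditions say that $\alpha$ kills all $V$-invariant functions. This proves the first claim and injectivity. Given $\psi\in\mathcal C(G/V)$, the operators $\varphi\mapsto(e_V\varphi)_V^\sharp(\psi)$ commute with $G$-invariant matrices. They define an element of $Ae_V$ that sends $\delta_V$ to $\psi$. ∎

So a module $M$ is smooth exactly when $M=\bigcup_Ve_VM$, with $V$ running over the regular subgroups. In particular, its elements have open stabilizers. Moreover,
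$$\mathrm{Hom}_A(\mathcal C(G/V),M)=e_VM.$$
Hence *the modules $\mathcal C(G/V)$, with $V$ regular, are projective and generate $\mathrm{Rep}$.*

**Lemma 5.** *Let $X$ be a $G$-set and $M$ a smooth module. For every $G$-map $u\colon X\to M$, there is a unique module map $\mathcal C(X)\to M$ with $\delta_x\mapsto u(x)$.*

*Proof.* Uniqueness follows from (3). For existence, we may assume $X=G/H$. Put $m=u(H)$, and choose a regular $V\subset H$ with $e_Vm=m$. Lemma 4 gives a module map $f\colon\mathcal C(G/V)\to M$ with $f(\delta_V)=m$.

Let $\pi\colon G/V\to X$ be the projection. Then $f(\delta_z)=u(\pi z)$ and $\pi_*\delta_z=\delta_{\pi z}$. By (3), $\pi_*$ is onto. It remains to show that $f$ kills each $\psi\in\ker\pi_*$.

By (3), we can write $\psi=\sum_ic_i\,e_W\delta_{z_i}$ with $W$ regular and $c_i\in k$. Fix representatives $x$ for the $W$-orbits on $X$. Moving each $z_i$ within its $W$-orbit does not change $e_W\delta_{z_i}$, so we may assume that $\pi z_i$ is one of these representatives. Let $s_x$ be the sum of the $c_i$ with $\pi z_i=x$. Then
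$$0=\pi_*\psi=\sum_xs_x\,e_W\delta_x,\qquad f(\psi)=\sum_xs_x\,e_Wu(x).$$
The functions $e_W\delta_x$ are nonzero and have disjoint supports. So all $s_x$ vanish, and $f(\psi)=0$. ∎

There are two immediate consequences. First, $M^V=e_VM$ for regular $V$, since both spaces consist of the images of $\delta_V$ under module maps $\mathcal C(G/V)\to M$. Second, *$\mathrm{Perm}$ is a full subcategory of $\mathrm{Rep}$*, since a $G$-map $X\to\mathcal C(Y)$ is the list of columns of a $G$-invariant matrix.

## 5. Tensor products

We first recall the definition in [HS]. Let $X$ be a finitary $G$-set and $M$ a smooth module. Let $u\colon X\to M$ be equivariant for some subgroup $V$, which we may take to be regular. Put
$$\int_Xu=\sum_{x\in V\backslash X}\mu(Vx)\,e_Vu(x).\tag{4}$$
This is independent of all choices. Indeed, by (3) it is the image of the indicator of the graph of $u$ under the module map $\mathcal C(X\times M)\to M$ with $\delta_{(x,m)}\mapsto m$.

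This is the integral of [HS, §11.9]. There the orbit $Vx$ contributes $\alpha\,u(x)$ for any $\alpha$ with $\alpha_{V_x}=1_{V/V_x}$, where $V_x$ is the stabilizer, and $\mu(Vx)e_V$ is such an $\alpha$.

A $k$-bilinear $G$-equivariant map $q\colon M\times N\to L$ of smooth modules is *strongly bilinear* if
$$q\Big(\int_Xu,\int_Yv\Big)=\int_{X\times Y}q(u(x),v(y))\tag{5}$$
for all such functions $u\colon X\to M$ and $v\colon Y\to N$. The *tensor product* $M\otimes N$ is the target of a universal strongly bilinear map.

The idempotents turn (5) into a simpler condition. Call a $k$-multilinear $G$-equivariant map $q\colon M_1\times\dots\times M_n\to L$ *strong* if, for each $i$,
$$q(m_1,\dots,e_Vm_i,\dots,m_n)=e_V\,q(m_1,\dots,m_n)\tag{6}$$
whenever $V$ is regular and fixes every $m_j$ with $j\ne i$. Module maps are strong, and composites of strong maps are strong.

**Lemma 6.** *A bilinear map is strongly bilinear if and only if it is strong.*

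*Proof.* Assume (5). Let $V$ be regular and fix $n$, and let $W\subset V$ fix $m$. Define $u$ on $G/W$ by $u(gW)=gm$ for $g\in V$, and define $v$ on $G/V$ by $v(V)=n$. Extend both by zero. After division by $\mu(V/W)$, equation (5) reads $q(e_Vm,n)=e_Vq(m,n)$. The other variable is symmetric.

Conversely, assume (6), and let $u,v$ be $V$-equivariant with $V$ regular. Then $\int v$ is fixed by $V$, and $u(x)$ is fixed by $V_x$. Applying (4) and (6) twice gives
$$q\Big(\int u,\int v\Big)=\sum_{x\in V\backslash X}\ \sum_{y\in V_x\backslash Y}\mu(Vx)\,\mu(V_xy)\,e_Ve_{V_x}\,q(u(x),v(y)).$$
The pairs $(x,y)$ represent the $V$-orbits on $X\times Y$, and the orbit of $(x,y)$ has measure $\mu(Vx)\mu(V_xy)$. As $e_Ve_{V_x}=e_V$, this is (5). ∎

**Proposition 7.** *Tensor products exist and are right exact in each variable. They make $\mathrm{Rep}$ a tensor category with $\mathrm{Perm}$ as a full tensor subcategory.*

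*Proof. Existence.* By Lemma 5, $G$-maps $M_1\times\dots\times M_n\to L$ correspond to module maps $\mathcal C(M_1\times\dots\times M_n)\to L$. Multilinearity and (6) say that the module map kills certain elements, such as $\delta_{(e_Vm,n)}-e_V\delta_{(m,n)}$ with $n$ fixed by $V$. The quotient $T(M_1,\dots,M_n)$ by the submodule they generate receives a universal strong map. By Lemma 6, $T(M,N)=M\otimes N$.

*Right exactness.* Let $K\subset M_1$ be a submodule. A $V$-fixed element of $M_1/K$, with $V$ regular, has a $V$-fixed lift: apply $e_V$ to any lift. Hence strong maps on $(M_1/K)\times M_2\times\cdots$ are the same as strong maps on $M_1\times M_2\times\cdots$ that vanish when $m_1\in K$. So $T$ is right exact in the first variable, and likewise in the others.

*Schwartz spaces.* Consider the product of functions,
$$\boxtimes\colon\mathcal C(X_1)\times\dots\times\mathcal C(X_n)\to\mathcal C(X_1\times\dots\times X_n).$$
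If $V$ fixes all arguments but one, then in the remaining argument $\boxtimes$ is given, orbit by orbit, by $V$-invariant matrices. So $\boxtimes$ is strong, by (2).

Let $q$ be any strong map with the same source. Lemma 5 gives a unique module map $f$ such that $q$ and $f\circ\boxtimes$ agree on tuples of point masses. They then agree everywhere: apply (3) and (6) to one variable at a time, each time with a regular $V$ fixing all the arguments. So $\boxtimes$ is universal.

In particular, $\mathcal C(X)\otimes\mathcal C(Y)=\mathcal C(X\times Y)$. For morphisms $a,b$ of $\mathrm{Perm}$, the map $a\otimes b$ sends $\delta_{(x,y)}$ to $a\delta_x\boxtimes b\delta_y$, so it is the Kronecker product.

*Constraints.* The universal properties give natural maps
$$(L\otimes M)\otimes N\leftarrow T(L,M,N)\to L\otimes(M\otimes N),\qquad M\otimes N\to N\otimes M,\qquad\mathbf 1\otimes M\to M.$$
Here $\mathbf 1=\mathcal C(\mathrm{point})=k$, and the last map comes from scalar multiplication. On Schwartz spaces, these are the isomorphisms induced by the evident bijections of $G$-sets, so they satisfy the coherence axioms there. Every smooth module is the cokernel of a map of Schwartz spaces. By right exactness, the maps are isomorphisms and satisfy the coherence axioms in general. ∎

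## 6. Proof of the theorem

### Step 1. Finite length and semisimplicity

Let $Y$ be a finitary $G$-set, and let $E$ be the algebra of $U$-invariant matrices on $Y$. A finitely generated submodule $N\subset\mathcal C(Y)$ is the image of a $G$-invariant matrix $a$, by §4. By Proposition 2, it is also the image of an idempotent $ab\in E$. So $N$ is the sum of the images of the elements of the subspace
$$I(N)=\{c\in E:\operatorname{im}c\subset N\}.$$
Thus $I$ is strictly increasing on finitely generated submodules, and chains of these have length at most $\dim E$. It follows that all submodules are finitely generated and that $\mathcal C(Y)$ has finite length.

Consequently, every smooth module is the sum of its finite length submodules. Every $M\in\mathrm{Rep}^f$ has a presentation $Q_1\to Q_0\to M\to0$ by projective modules $Q_i\in\mathrm{Perm}$, and $\mathrm{Rep}^f$ is closed under $\otimes$.

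For $M,N\in\mathrm{Rep}^f$, the space $\mathrm{Hom}(M,N)$ embeds in a finite sum of spaces $e_VN$. Each of these is a quotient of some $\mathcal C(Y)^V$ with $Y$ finitary, so it is finite dimensional. The unit is one-dimensional, hence simple with endomorphism ring $k$.

If $\mu$ is regular, take $U=G$. Then $ab$ is a module map, so every submodule of $\mathcal C(Y)$ is a summand. Thus the generators of $\mathrm{Rep}$ are semisimple, which proves (b).

### Step 2. Exactness of the tensor product

Put $P=\mathcal C(G/U)$. We claim that *$P\otimes M$ is projective for every $M\in\mathrm{Rep}^f$.*

Write $M$ as the cokernel of a morphism $a\colon\mathcal C(X)\to\mathcal C(Y)$ of $\mathrm{Perm}$, and take $b$ as in Proposition 2. Define a block diagonal matrix $\tilde b\colon\mathcal C(G/U\times Y)\to\mathcal C(G/U\times X)$ by
$$\tilde b\big((gU,x),(hU,y)\big)=\begin{cases}b(g^{-1}x,g^{-1}y)&\text{if }gU=hU,\\0&\text{otherwise.}\end{cases}$$
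It is well defined and $G$-invariant. The identity $(1\otimes a)\tilde b(1\otimes a)=1\otimes a$ holds in the block at the identity coset, and hence in every block.

Therefore $P\otimes M=\operatorname{coker}(1\otimes a)$ is a summand of $\mathcal C(G/U\times Y)$. This module is projective, since each orbit on $G/U\times Y$ has the form $G/V$ with $V\subset U$. The claim follows.

As $P$ is self-dual, $P\otimes-$ is its own adjoint and so is exact. With the claim, this gives:

> $(\ast)$ For every short exact sequence $\Sigma$ in $\mathrm{Rep}^f$, the sequence $P\otimes\Sigma$ is split exact.

Integration $P\to\mathbf 1$ is onto, so $P\otimes M$ surjects onto $M$. Thus the exact functor $P\otimes-$ kills no nonzero object, and so it reflects exactness. For any $N$, the sequence $P\otimes\Sigma\otimes N$ is split exact by $(\ast)$. Hence $\Sigma\otimes N$ is exact.

### Step 3. Rigidity

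Let $\pi\colon Q\to M$ be the cokernel of a morphism $a\colon Q'\to Q$ of $\mathrm{Perm}$. Let $\iota\colon M^\vee\to Q$ be the kernel of $a^t$. Because $a^t$ is dual to $a$,
$$\mathrm{ev}_Q(\iota\otimes a)=\mathrm{ev}_{Q'}(a^t\iota\otimes1)=0,\qquad(\pi\otimes a^t)\,\mathrm{cv}_Q=(\pi a\otimes1)\,\mathrm{cv}_{Q'}=0.$$
By exactness of $\otimes$, there are maps $\mathrm{ev}\colon M^\vee\otimes M\to\mathbf 1$ and $\mathrm{cv}\colon\mathbf 1\to M\otimes M^\vee$ with
$$\mathrm{ev}\,(1\otimes\pi)=\mathrm{ev}_Q(\iota\otimes1),\qquad(1\otimes\iota)\,\mathrm{cv}=(\pi\otimes1)\,\mathrm{cv}_Q.$$
Substituting these relations gives
$$(1\otimes\mathrm{ev})(\mathrm{cv}\otimes1)\,\pi=\pi\,(1\otimes\mathrm{ev}_Q)(\mathrm{cv}_Q\otimes1)=\pi,$$
$$\iota\,(\mathrm{ev}\otimes1)(1\otimes\mathrm{cv})=(\mathrm{ev}_Q\otimes1)(1\otimes\mathrm{cv}_Q)\,\iota=\iota.$$
Cancelling $\pi$ and $\iota$ shows that $M^\vee$ is dual to $M$. This completes the proof of (a).

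### Step 4. The universal property

We use two elementary facts.

(i) If $Z\neq0$ in a pre-Tannakian category, then $Z^\vee\otimes Z\to\mathbf 1$ is nonzero, hence onto. So the exact functor $Z\otimes-$ kills no nonzero object, and it reflects exactness. For the same reason, an exact tensor functor between pre-Tannakian categories kills no nonzero object, so it is faithful.

(ii) Consider two functors $(\mathrm{Rep}^f)^n\to\mathcal T$ that are right exact in each variable. A natural transformation between their restrictions to $\mathrm{Perm}^n$ extends uniquely. To see this, define the extension on cokernels using the projective presentations of Step 1. It is well defined and natural because morphisms lift to presentations. It agrees with the original on $\mathrm{Perm}^n$ by naturality for the surjections $Q_0\to M$. By uniqueness, isomorphisms extend to isomorphisms, and identities between such transformations can be checked on $\mathrm{Perm}^n$.

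By (i), the restriction functor in (c) is well defined. By (ii), it is fully faithful. It remains to extend a faithful tensor functor $F\colon\mathrm{Perm}\to\mathcal T$.

For $M\in\mathrm{Rep}^f$, choose a projective presentation $Q_1\xrightarrow{d}Q_0\xrightarrow{\pi}M\to0$ as in Step 1, and put
$$\Psi(M)=\operatorname{coker}F(d).$$
This is the usual construction of a zeroth left derived functor, so $\Psi$ is a $k$-linear right exact functor.

Suppose $M\in\mathrm{Perm}$. We show that the natural map $\Psi(M)\to F(M)$ is an isomorphism. Since $P\otimes M$ and $P\otimes Q_0$ are projective, there are maps $s\colon P\otimes M\to P\otimes Q_0$ and $t\colon P\otimes Q_0\to P\otimes Q_1$ with
$$(1\otimes\pi)s=1,\qquad s(1\otimes\pi)+(1\otimes d)t=1.$$
These maps lie in $\mathrm{Perm}$ by fullness, so we may apply $F$ to both identities. They show that the complex
$$F(Q_1)\to F(Q_0)\to F(M)\to0$$
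becomes exact after tensoring with $F(P)$. As $F$ is faithful, $F(P)\ne0$. By (i), the complex is exact. So $\Psi$ extends $F$.

By (ii), the tensor structure of $F$ extends to a tensor structure on $\Psi$. Finally, let $\Sigma$ be a short exact sequence. Then $F(P)\otimes\Psi(\Sigma)\cong\Psi(P\otimes\Sigma)$ is split exact by $(\ast)$, so $\Psi(\Sigma)$ is exact by (i). This proves (c). ∎

**Remark.** Property (P) was used only to show that nilpotent $U$-invariant matrices have trace zero. As in [HS], the theorem therefore holds under that weaker hypothesis.

## 7. The main example

For completeness, we deduce the principal application in [HS], following [HS, §16].

**Corollary.** *Over every field there is a semisimple pre-Tannakian category of superexponential growth.*

*Proof.* Let $G=\mathrm{Aut}(\mathbf R,<)$. The pointwise stabilizers $G(S)$ of finite sets $S$ define a pro-oligomorphic topology, since $G$ has finitely many orbits on each $\mathbf R^n$.

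Every open subgroup $H$ is some $G(S)$. Indeed, take $S$ minimal with $G(S)\subset H$. If $H\neq G(S)$, there are $h\in H$ and $s\in S$ with $hs\notin S$. Choose $g\in G(S)$ that moves $hs$ and fixes the rest of $hS$. Then $h^{-1}gh$ and its inverse fix $S'=S\setminus\{s\}$ and move $s$ in opposite directions. So $H\cap G(S')$, which contains $G(S)$, is transitive on the component of $s$ in $\mathbf R\setminus S'$. Hence it equals $G(S')$, contradicting minimality.

For $S\subset T$, put $\mu(G(S)/G(T))=(-1)^{|T\setminus S|}$, and extend additively. Suppose we add to $S$ a point in a component of $\mathbf R\setminus S$ that contains $n$ points of $T$. The orbit then splits into $n+1$ orbits with the same sign and $n$ with the opposite sign. So $\mu$ is unchanged by shrinking the group. The other axioms are immediate, and $\mu$ is regular.

It satisfies (P) with $R$ the image of $\mathbf Z$, because finitely generated commutative rings are Jacobson and have finite residue fields at maximal ideals. By the theorem, $\mathrm{Rep}^f$ is semisimple and pre-Tannakian. The object $\mathcal C(\mathbf R)^{\otimes n}=\mathcal C(\mathbf R^n)$ has length at least $n!$, since $\mathbf R^n$ has at least $n!$ orbits. ∎
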